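\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\hexp}{\widehat{\exp}}
\newcommand{\GP}{\hat{G}_{\mathrm{VP}}}

\begin{document}

\title[The nonstandard hulls of a Banach-Lie group]{A short comparison of the nonstandard hulls of a Banach-Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goldbring's theorem that the metric nonstandard hull of a Banach-Lie group is locally isomorphic to Pestov's hull, and that a suitable global hull is the universal cover of Pestov's. We realize the metric hull and Pestov's hull as open subsets of one topological group, so that the comparison map becomes the identity. The only estimate we use is that a smooth map is locally Lipschitz. We do not assume Pestov's theorem.
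\end{abstract}

\maketitle

\section{Introduction}

In \cite{pestov}, Pestov uses the Hausdorff series to attach to a Banach-Lie group $G$ a larger Banach-Lie group $\GP$, its \emph{nonstandard hull}. In \cite{Gold}, Goldbring attaches a hull to any group that is \emph{locally uniform} in the sense of Enflo. This hull is a local group $\hat{W}_d$, built from a neighborhood $W$ of the identity and, for metrizable groups, a left-invariant metric $d$. Its Mal'cev hull $\hat{G}_W$ is called a \emph{global nonstandard hull}. Goldbring's paper culminates in a comparison of the two constructions \cite[Theorem 8.3]{Gold}: if $W$ is the exponential image of a small ball, then $\hat{W}_d$ is isomorphic to the corresponding exponential neighborhood in $\GP$, and $\hat{G}_W$ is the universal covering group of $\GP$. We reprove both assertions, with fewer conditions on the ball, as Theorem \ref{main}.

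The only earlier proof we know is the original one. It takes Pestov's theorem as given, derives a quadratic estimate for multiplication in exponential coordinates, and shows that $\exp$ and $\log$ are locally uniformly continuous. It then verifies in turn that the comparison map is onto, strong, continuous and open.

Our approach is to put both hulls into one group at the outset. Let $\mu$ be the monad of the identity and let $N$ be its normalizer in $G^*$. By overspill, a standard map that is well defined on monads is continuous on monads. Hence $N/\mu$ is a topological group, and Goldbring's hull is an open subset of it. The identity $\exp(a)\mu=\exp(a+\mu_\g)$, valid for small $a$, shows that Pestov's hull is the identity component of $N/\mu$. The two hulls therefore have the same operations and the same topology, and the first assertion reduces to an equality of sets. This argument replaces both the analysis in \cite{Gold} and the part of \cite{pestov} on which it rests. It needs no Hausdorff series, no quadratic estimate, and no appeal to Mal'cev's embedding theorem.

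Several of the ingredients are known. The finite part of $N/\mu$ is the nonstandard version of Doucha's metric ultrapower \cite[Section 2.1]{doucha}. The computation in Lemma \ref{key} is of the kind made by Goldbring in \cite[Section 5]{GoldLie}, where uniform continuity takes the place of the Hausdorff series. Passing from small to finite vectors by taking $n$th roots is Pestov's device \cite[(2.4), (2.9)]{pestov}. Lemma \ref{cover} is a form of Schreier's monodromy theorem, and its proof condenses arguments of van den Dries recorded in \cite[Propositions 3.16 and 3.17]{Gold}. Our contribution is the identification of Pestov's hull inside $N/\mu$ and the resulting proof of the comparison.

We work in a sufficiently saturated nonstandard extension and use transfer and overspill freely. We also use elementary covering space theory, as in \cite[Section 1.3]{hatcher}, and the existence of universal covering groups. Topological groups are Hausdorff.

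\section{Metric nonstandard hulls}

Let $(X,d)$ be a metric space. For $x\in X^*$, let $[x]:=\{y\in X^* : y\approx x\}$ be its monad. We topologize the set of all monads by the distance $\hat{d}([x],[y]):=\st d(x,y)\in[0,\infty]$.

\begin{lemma}\label{over}
Let $X,Y$ be metric spaces, let $D\subseteq X$, and let $f:D\to Y$. Suppose that $x\in X^*$ satisfies $[x]\subseteq D^*$ and $f([x])\subseteq [f(x)]$. Then for each $\epsilon\in\R^{>0}$ there is $\eta\in\R^{>0}$ such that, for all $y\in X^*$,
$$d(x,y)<\eta\ \Longrightarrow\ y\in D^* \text{ and } d(f(x),f(y))<\epsilon.$$
In particular, $\{[x] : [x]\subseteq D^*\}$ is open, and $[x]\mapsto[f(x)]$ is continuous on any set of monads on which it is well defined.
\end{lemma}

\begin{proof}
The condition on $\eta$ is internal and holds for all positive infinitesimals, so it holds for some positive real. For the openness assertion, take $f$ constant.
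\end{proof}

Now let $G$ be a topological group with a compatible left-invariant metric $d$. Then $\mu:=[e]$ is a subgroup of $G^*$, and $[x]=x\mu$ for all $x\in G^*$. Set
$$N:=\{x\in G^* : x\mu=\mu x\},\qquad \hat{N}:=N/\mu.$$
Multiplication and inversion are well defined on $\hat{N}$, so by Lemma \ref{over}, \emph{$\hat{N}$ is a topological group}.

Let $U$ be a symmetric open neighborhood of $e$. One calls $G$ \emph{$U$-locally uniform} if multiplication is uniformly continuous on $U^2\times U^2$ for some compatible uniformity. This amounts to $U^*\subseteq N$. Indeed, let $\sim$ be infinite closeness for such a uniformity. For $x\in U^*$ and $y\in\mu$ we get $xy\sim x$ and then $xyx^{-1}\sim e$; as $U$ is symmetric, $U^*\subseteq N$. Conversely, if $U^*\subseteq N$, then multiplication respects $\approx$ on $(U^2)^*\subseteq N$, so it is uniformly continuous on $U^2\times U^2$ for $d$.

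For such $U$, Goldbring's \emph{metric nonstandard hull} is
$$\hat{U}_d:=\{[x] : x\mu\subseteq U^* \text{ and } d(x,e) \text{ is finite}\}.$$
It has the metric $\hat{d}$, the inversion $[x]\mapsto[x^{-1}]$, and the product $[x][y]:=[xy]$, defined exactly when $[xy]\in\hat{U}_d$.

Any symmetric open neighborhood of the identity in a topological group $H$ is a local group, in which a product is defined when it lies in that neighborhood. Such a local group is called a \emph{restriction} of $H$.

\begin{prop}\label{restr}
If $U^*\subseteq N$, then $\hat{U}_d$ is a restriction of $\hat{N}$.
\end{prop}

\begin{proof}
The set $\hat{U}_d\subseteq\hat{N}$ contains $[e]$ and is open by Lemma \ref{over}. It is symmetric because $x^{-1}\mu=(x\mu)^{-1}$ and $d(x^{-1},e)=d(x,e)$ for $x\in N$. Its metric and operations are those of $\hat{N}$ by definition.
\end{proof}

\section{Pestov's nonstandard hull}

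From now on, $G$ is a Banach-Lie group with Lie algebra $(\g,\|\cdot\|)$, and $d$ is any compatible left-invariant metric on $G$. Let $\g_f$ and $\mu_\g$ be the sets of finite and of infinitesimal vectors in $\g^*$, and give $\hg:=\g_f/\mu_\g$ the norm $\|[a]\|:=\st\|a\|$. For $t\in\R^{>0}$, let $B_t\subseteq\g$ and $\hat{B}_t\subseteq\hg$ be the open balls of radius $t$ about $0$.

The exponential map satisfies $\exp(na)=\exp(a)^n$ for $n\in\mathbb{Z}$. It takes some open neighborhood of $0$ diffeomorphically onto an open neighborhood of $e$, with inverse $\log$. In particular, $\mu=\exp(\mu_\g)$. Since smooth maps are locally Lipschitz, we can fix $r\in\R^{>0}$ such that $B_r$ lies in this neighborhood of $0$ and
$$a*b:=\log(\exp(a)\exp(b))$$
is defined and Lipschitz on $B_r\times B_r$.

\begin{lemma}\label{key}
If $[a]\in\hat{B}_r$, then $\exp(a)\mu=\exp(a+\mu_\g)=\mu\exp(a)$.
\end{lemma}

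\begin{proof}
If $z\approx 0$, then $a*z\approx a*0=a$. If $b\approx a$, then $(-a)*b\approx(-a)*a=0$. Exponentiating gives the two inclusions in the first equality. For the second equality, apply the first to $-a$ and take inverses.
\end{proof}

Let $G_f$ be the subgroup of $G^*$ generated by $\exp(\g_f)$. Since $\exp(a)=\exp(a/n)^n$, it is also generated by $\exp(B_t^*)$ for any $t\in\R^{>0}$. Taking $t$ small shows that $d(x,e)$ is finite for all $x\in G_f$. Pestov's hull and its exponential map are
$$\GP:=G_f/\mu,\qquad \hexp:\hg\to\GP,\quad \hexp([a]):=[\exp(a)].$$
Pestov gives $\GP$ the Lie group structure for which $\hexp$ is a local diffeomorphism at $0$ \cite[(2.13)]{pestov}. Only the underlying topology concerns us. It is the unique group topology for which $\hexp$ is a local homeomorphism at $0$. The next result shows, without using \cite{pestov}, that this topological group exists, and locates it in $\hat{N}$.

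\begin{prop}\label{component}
We have $G_f\subseteq N$. The map $\hexp:\hg\to\hat{N}$ is well defined and continuous, and it takes $\hat{B}_r$ homeomorphically onto an open set. Hence $\GP$ is, as a topological group, the identity component of $\hat{N}$, and is open in $\hat{N}$.
\end{prop}

\begin{proof}
Given $a\in\g_f$, take a standard $n\geq 1$ with $[a/n]\in\hat{B}_r$. By Lemma \ref{key}, $\exp(a/n)\in N$, and $[\exp(a/n)]$ depends only on $[a]$. Taking $n$th powers, we see that $\exp(a)\in N$ and that $\hexp$ is well defined. It is continuous by Lemma \ref{over}.

For $[a]\in\hat{B}_r$, Lemma \ref{key} says that $\log$ is defined on the monad $[\exp(a)]$ and maps it onto $[a]$. Thus $\hexp$ is injective on $\hat{B}_r$. Moreover, Lemma \ref{over} applies to $\log$ at $\exp(a)$: given $\epsilon\in\R^{>0}$, every $[y]$ close enough to $\hexp([a])$ equals $\hexp([\log y])$, with $\|\log y-a\|<\epsilon$. Thus $\hexp$ is open on $\hat{B}_r$.

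It follows that $\hat{N}$ induces Pestov's topology on $\GP$. This subgroup is generated by the connected open neighborhood $\hexp(\hat{B}_r)$ of $[e]$. It is therefore open and connected, and so is the identity component.
\end{proof}

\begin{cor}
If $G$ is $U$-locally uniform, then $\hat{U}_d$ and $\GP$ are locally isomorphic.
\end{cor}

\begin{proof}
Their intersection in $\hat{N}$ is a restriction of both.
\end{proof}

\section{Mal'cev hulls}

The \emph{Mal'cev hull} of a local group $U$ is a topological group $U^M$ with a continuous morphism $\iota:U\to U^M$ through which every continuous morphism from $U$ to a topological group factors uniquely. The global nonstandard hull $\hat{G}_W$ is by definition $(\hat{W}_d)^M$. We need the following classical fact. The first paragraph of its proof is the usual construction of $U^M$; compare \cite[Lemma 3.2]{vdd}.

\begin{lemma}\label{cover}
Let $H$ be a connected topological group that is locally homeomorphic to a normed space, and let $U$ be a connected restriction of $H$. Suppose that $U^2\subseteq Y\subseteq H$, where $Y$ is simply connected and locally path-connected. Then the morphism $U^M\to H$ induced by the inclusion of $U$ is a universal covering.
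\end{lemma}

\begin{proof}
Let $F$ be the group with generators $\iota(x)$ for $x\in U$, and relations $\iota(x)\iota(y)=\iota(xy)$ for $x,y,xy\in U$. The inclusion $U\to H$ factors through $\iota$, so $\iota$ is injective. For fixed $x\in U$ and all $y,z$ near $e$, the relations give
$$\iota(y)\iota(z)^{-1}=\iota(yz^{-1}),\qquad \iota(x)\iota(y)\iota(x)^{-1}=\iota(xyx^{-1}).$$
As $\iota(U)$ is a symmetric generating set, the images of the neighborhoods of $e$ in $U$ therefore form a base at the identity for a Hausdorff group topology on $F$. The map $\iota$ is continuous and open, since $\iota(xy)=\iota(x)\iota(y)$ for $y$ near $e$. A homomorphism on $F$ is continuous once it is continuous on $\iota(U)$, so $F=U^M$. This group is connected because $\iota(U)$ is.

Let $p:\tilde{H}\to H$ be the universal covering group, and lift the inclusion of $Y$ to a continuous map $s:Y\to\tilde{H}$ with $s(e)=e$. The continuous map $(x,y)\mapsto s(x)s(y)s(xy)^{-1}$ sends the connected set $U\times U$ into the discrete group $\ker p$, so it is identically $e$. Hence $s|U=\sigma\circ\iota$ for a morphism $\sigma:U^M\to\tilde{H}$. Both $\iota$ and $s|U$ are open embeddings, so $\sigma$ is open with discrete kernel. It is onto because $\tilde{H}$ is connected. Thus $\sigma$ is a connected covering of the simply connected group $\tilde{H}$, and so is an isomorphism. The morphism in the statement is $p\circ\sigma$.
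\end{proof}

\section{Comparison of the two constructions}

For $\delta\in\R^{>0}$, set $V:=B_\delta$, $Z:=\hat{B}_\delta$ and $W:=\exp(V)$.

\begin{df}
We call $\delta$ \emph{admissible} if $W$ is open and there is a real $\rho>\delta$ such that:
\begin{enumerate}
\item[(a)] $W^2\subseteq\exp(B_\rho)$;
\item[(b)] $\hexp$ maps $K:=\{u\in\hg : \|u\|\leq\rho\}$ homeomorphically onto its image.
\end{enumerate}
\end{df}

\begin{rmks}

\

\begin{enumerate}
\item All sufficiently small $\delta$ are admissible. Take $\rho:=r/2$. Then (b) holds by Proposition \ref{component}, and (a) holds for small $\delta$ by continuity.
\item Every $\delta$ allowed in \cite[Theorem 8.3]{Gold} is admissible. Among the requirements there are that $W$ be open, that $\hexp$ be a diffeomorphism of $3Z$ onto its image, and that for all $a,b\in V$ one have $\exp(a)\exp(b)=\exp(c)$ with $\|c-a-b\|\leq M\|a\|\|b\|$, where $M\delta<1$. So $\rho:=2\delta+M\delta^2<3\delta$ satisfies (a) and (b).
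\end{enumerate}
\end{rmks}

\begin{thm}\label{main}
Let $\delta$ be admissible. Then $G$ is $W$-locally uniform, and the map $i:\hat{W}_d\to\hexp(Z)$ given by $i([x]):=x\mu$ is an isomorphism of local groups, where $\hexp(Z)$ is regarded as a restriction of $\GP$. The induced morphism $\hat{G}_W\to\GP$ is a universal covering.
\end{thm}

\begin{proof}
Since $W^*\subseteq G_f\subseteq N$, the group $G$ is $W$-locally uniform. By Propositions \ref{restr} and \ref{component}, $\hat{W}_d=\{[x] : x\mu\subseteq W^*\}$ is a restriction of $\GP$, and $i$ is the identity on it. For the assertion about $i$, it thus suffices to show that $\hat{W}_d=\hexp(Z)$ as sets.

Let $[a]\in Z$ and $y\in\exp(a)\mu$. Then $y\in(W^2)^*$, so by (a), $y=\exp(b)$ with $[b]\in K$. Now $\hexp([b])=\hexp([a])$, so by (b), $[b]=[a]$. Hence $\|b\|<\delta$ and $y\in W^*$. This proves that $\hexp(Z)\subseteq\hat{W}_d$.

Conversely, since $W^*=\exp(V^*)$, every element of $\hat{W}_d$ is $\hexp(u)$ for some $u$ with $\|u\|\leq\delta$. By (b), the open set $\hat{B}_\rho\cap\hexp^{-1}(\hat{W}_d)$ therefore lies in the closed ball of radius $\delta$, and so in the interior $Z$ of that ball. This proves that $\hat{W}_d\subseteq\hexp(Z)$.

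Finally, apply Lemma \ref{cover} with $H:=\GP$, $U:=\hexp(Z)=\hat{W}_d$ and $Y:=\hexp(K)$. The set $U$ is connected, $U^2\subseteq Y$ by (a) and transfer, and $Y$ is homeomorphic to the convex set $K$ by (b).
\end{proof}

\end{document}
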